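\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\OO}{\mathcal O}
\newcommand{\eu}{\mathbf h}
\newcommand{\ph}[2]{\phi_{#1,#2}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title[Aspherical parameters]{Aspherical parameters of rational
Cherednik algebras of exceptional Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all parameters at which the rational Cherednik algebra of
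a Coxeter group of type $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$ is
not Morita equivalent to its spherical subalgebra. In type $F_4$ the two
parameters are independent, and the answer is a union of $46$ lines.
This settles the remaining cases of a problem of Bezrukavnikov and
Etingof on real reflection groups. Necessary conditions come from the
lowest invariants of standard modules. Most of the modules without
invariants are built from representations of orthogonal groups.
\end{abstract}
\maketitle

\begin{center}{\sc Introduction}\end{center}

Etingof and Ginzburg \cite{EG} attached to a finite reflection group $W$
and a parameter $c$ the rational Cherednik algebra $H_c$ and its
spherical subalgebra $eH_ce$, where $e$ is the averaging idempotent of
$W$. For most $c$ the two algebras are Morita equivalent, and the theory
of shift functors \cite{BEG} rests on this fact. The other parameters
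are called \emph{aspherical}. They are the parameters at which $H_c$ has
a nonzero module without $W$-invariant vectors.

Bezrukavnikov and Etingof \cite[\S4]{BE} posed the problem of finding
the set $\Sigma(W)$ of aspherical parameters for real reflection groups.
It has been solved for the infinite families. Here we solve it for the
six exceptional groups.

Suppose first that $c$ is constant. The set $\Sigma(W)$ is symmetric
under $c\mapsto-1-c$, and its part in the interval $(-1,0)$ is known. So
the problem is to find its positive elements. We list them in
Theorem~\ref{th;one}. For $E_8$, for example, they are
\[
\tfrac1{12},\ \tfrac1{10},\ \tfrac18,\ \tfrac16,\ \tfrac15,\ \tfrac14,\
\tfrac13,\ \tfrac25,\ \tfrac12,\ \tfrac35,\ \tfrac23,\ \tfrac32 .
\]
Theorem~\ref{th;F4} describes $\Sigma(F_4)$ for unequal parameters. As a
consequence, $\Sigma(W)$ is a finite union of hyperplanes for every
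finite Coxeter group. We also learn exactly when $eH_ce$ has finite
global dimension, and when the shift functor is an equivalence
(Corollary~\ref{cor;main}).

The proof has two parts. If a simple module has no invariants, then the
lowest invariant of its standard module must belong to another
composition factor. This forces a relation between two characters of
$W$, involving only their $b$-invariants and their values on reflections
(\S\ref{sec;lowest}). Few pairs of characters satisfy it. In the other
direction, the exceptional root systems are spherical designs of high
strength, so that in low degrees the Dunkl operators commute with the
whole orthogonal group. This yields finite-dimensional modules which are
too short to contain an invariant (\S\ref{sec;orth}). The two lists of
parameters nearly agree, and the remaining candidates are excluded one
by one. All computations are done by hand from published tables.

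Let us describe earlier work. The symmetric group was treated by Gordon
and Stafford \cite{GS} and in \cite{BE}, and the imprimitive groups by
Dunkl and Griffeth \cite{DG}. The idea of testing the invariant of
lowest degree is taken from \cite{DG}, where its norm is computed by
means of Jack polynomials. Bellamy, Etingof and Thompson
\cite[Appendix]{BET} showed that $\Sigma(W)$ is always contained in a
finite union of hyperplanes. The characters of the simple modules were
found by Chmutova \cite{Ch} for dihedral groups, by Balagovi\'c and
Puranik \cite{BP} for $H_3$, and by Norton \cite{No1} for $H_4$, $E_6$
and $E_7$ when $c$ is not a half-integer. In those cases our lists could
in principle be extracted from their tables. For $E_8$, for $E_7$ at
half-integers, and for $F_4$ with unequal parameters there are partial
results on simple modules \cite{No2,No3,LS}, but as far as we know the
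aspherical parameters have not been determined. We do not use the
decomposition matrices of these papers. For the groups in our theorems
we quote only one module from them, in type $H_3$.

\section{Characters of exceptional Coxeter groups}\label{sec;char}

Let $W$ be an irreducible finite Coxeter group of rank $n$, with degrees
$d_1,\dots,d_n$. Let $\h$ be its complexified reflection representation,
identified with $\h^*$ by an invariant form. We normalize the root
system $R$ by $(\alpha,\alpha)=2$, and fix positive roots $R^+$. We write
$S=\bigoplus_k S^k$ for the symmetric algebra of $\h$, and $\Lambda^k$
for the $k$-th exterior power of $\h$.

A \emph{parameter} is a $W$-invariant function $c:R\to\C$. For
$\tau\in\Irr W$, let $z_c(\tau)$ be the scalar by which
$\sum_{\alpha\in R^+}c_\alpha s_\alpha$ acts on $\tau$. For constant $c$
we write $z_c(\tau)=c\,z(\tau)$. Let $b(\tau)$ be the least $k$ such
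that $\tau$ occurs in $S^k$. As usual, $\ph db$ denotes a character of
dimension $d$ with $b$-invariant $b$. The representation $\Lambda^k$ is
irreducible, and $b(\Lambda^k)$ is the sum of the $k$ smallest exponents.

The following lists are taken from the character tables
(see \cite{Ca,GP}). An entry $[k]\ d_b$ means that $z(\ph db)=k$. We
list only $z\ge0$. The values of $b$ on the characters with $z=-k$ are
obtained by adding $k$ to its values on those with $z=k$.

\begin{itemize}\raggedright
\item[$H_3$:] $[15]\ 1_0$;\ $[5]\ 3_1,3_3$;\ $[3]\ 5_2$;\ $[0]\ 4_3,4_4$.
\smallskip
\item[$H_4$:] $[60]\ 1_0$;\ $[30]\ 4_1,4_7$;\ $[20]\ 9_2,9_6$;\
$[15]\ 16_3,16_6$;\ $[12]\ 25_4$;\ $[10]\ 36_5$;\ $[0]\ b\ge6$.
\smallskip
\item[$E_6$:] $[36]\ 1_0$;\ $[24]\ 6_1$;\ $[18]\ 20_2$;\
$[12]\ 30_3,15_4,15_5$;\ $[9]\ 64_4$;\ $[6]\ 60_5,24_6$;\ $[4]\ 81_6$;\
$[0]\ 7\le b\le10$.
\smallskip
\item[$E_7$:] $[63]\ 1_0$;\ $[45]\ 7_1$;\ $[35]\ 27_2$;\ $[33]\ 21_3$;\
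$[27]\ 56_3,35_4,21_6$;\ $[21]\ 120_4,105_5,15_7$;\ $[17]\ 189_5$;\
$[15]\ 105_6,168_6,210_6$;\ $[13]\ 189_7$;\
$[9]\ 315_7,280_8,70_9,280_9,35_{13}$;\ $[7]\ 405_8,216_9,189_{10}$;\
$[5]\ 378_9$;\ $[3]\ 210_{10},420_{10},336_{11},84_{12},105_{12}$;\
$[0]\ 512_{11},512_{12}$.
\smallskip
\item[$E_8$:] $[120]\ 1_0$;\ $[90]\ 8_1$;\ $[72]\ 35_2$;\
$[60]\ 112_3,84_4,28_8$;\ $[48]\ 210_4,160_7,50_8$;\ $[42]\ 560_5$;\
$[40]\ 567_6$;\ $[36]\ 700_6,400_7,300_8$;\
$[30]\ 1400_7,1344_8,448_9,1008_9,56_{19}$;\
$[24]\ 1400_8,1050_{10},1575_{10},175_{12},525_{12},350_{14}$;\
$[22]\ 3240_9$;\ $[20]\ 2268_{10},972_{12},1296_{13}$;\
$[18]\ 2240_{10},1400_{11},840_{13}$;\ $[15]\ 4096_{11},4096_{12}$;\
$[12]\ 4200_{12},2800_{13},3360_{13},840_{14},700_{16},2100_{16}$;\
$[10]\ 4536_{13}$;\ $[8]\ 2835_{14},6075_{14}$;\
$[6]\ 4200_{15},5600_{15},3200_{16},2400_{17}$;\ $[0]\ b\ge16$.
\end{itemize}

\begin{definition}
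An \emph{inversion} is a pair $(\tau,\sigma)$ in $\Irr W$ such that
$\partial z:=z(\tau)-z(\sigma)$ and $\partial b:=b(\tau)-b(\sigma)$ are
both positive. Its \emph{slope} is $\partial b/\partial z$.
\end{definition}

We need a few more values from the tables of characters and fake degrees
\cite{AL,BL,GP}. Put $I_k(\tau)=\dim(S^k\otimes\tau)^W$. Then
$\sum_kI_k(\tau)q^k$ is the fake degree of $\tau$ divided by
$\prod_i(1-q^{d_i})$.

In type $E_8$ we have $\Lambda^3=\ph{56}{19}$. Its fake degree begins
with $q^{19}+q^{21}$, and that of $\ph{350}{14}$ is $q^{14}+O(q^{18})$.
We have
\begin{equation}\label{eq;E8}
\h\otimes\Lambda^3=\Lambda^2\oplus\Lambda^4\oplus\ph{350}{14},\qquad
I_{21}(\Lambda^3)=2,\qquad I_{16}(\ph{350}{14})=1 .
\end{equation}
In type $H_4$ the fake degrees of $\ph96$ and $\ph{16}6$ begin with
$q^6+q^{10}$ and $q^6+q^8$. Those of $\ph{16}3$ and $\ph{25}4$ are
$q^3+O(q^9)$ and $q^4+O(q^8)$. We have
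\begin{equation}\label{eq;H4}
\begin{aligned}
I_{10}(\ph96)&=2,& I_7(\ph{16}3)&=1,& [S^3\otimes\ph96:\ph{16}3]&\le1,\\
I_8(\ph{16}6)&=2,& I_6(\ph{25}4)&=1,& [S^2\otimes\ph{16}6:\ph{25}4]&\le1.
\end{aligned}
\end{equation}
These values can also be checked on the rotation subgroup, which is a
central product of two binary icosahedral groups.

\section{Rational Cherednik algebra}\label{sec;rca}

The algebra $H_c$ is generated by $W$ and two copies of $\h$, whose
elements are written $x$ and $y$. Each copy generates a polynomial
algebra normalized by $W$, and
\[
[y,x]=(y,x)-\sum_{\alpha\in R^+}c_\alpha(\alpha,y)(\alpha,x)s_\alpha .
\]
For a $W$-module $V$, the standard module is $\Delta_c(V)=S\otimes V$.
The elements $x$ act by multiplication, and
\begin{equation}\label{eq;dunkl}
y(f\otimes v)=\partial_yf\otimes v-\sum_{\alpha\in R^+}c_\alpha(\alpha,y)\,
\frac{f-s_\alpha f}{\alpha}\otimes s_\alpha v .
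\end{equation}
For $\tau\in\Irr W$, the module $\Delta_c(\tau)$ has a unique simple
quotient $L_c(\tau)$. These are the simple objects of the category
$\OO_c$, whose objects have finite length \cite{GGOR}. In an orthonormal
basis, put
\[
\eu=\sum_ix_iy_i+\frac n2-\sum_{\alpha\in R^+}c_\alpha s_\alpha .
\]
It acts on $S^k\otimes\tau$ by $k+h_c(\tau)$, where
$h_c(\tau)=n/2-z_c(\tau)$. Together with suitable multiples of
$\sum x_i^2$ and $\sum y_i^2$, it forms an $\mathfrak{sl}_2$-triple
commuting with $W$.

A linear character $\varepsilon$ gives an isomorphism
$H_c\cong H_{\varepsilon c}$ by
$s_\alpha\mapsto\varepsilon(s_\alpha)s_\alpha$, where
$(\varepsilon c)_\alpha=\varepsilon(s_\alpha)c_\alpha$. It takes
$L_c(\tau)$ to $L_{\varepsilon c}(\tau\otimes\varepsilon)$. We call this
\emph{twisting} by $\varepsilon$.

Put $e=|W|^{-1}\sum_w w$. Let $\Sigma(W)$ be the set of $c$ such that
$eL_c(\tau)=0$ for some $\tau$. For a product of groups, a parameter is
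aspherical exactly when one of its components is.

\begin{proposition}\label{pr;BE}
{\rm(i)} \cite[Theorem 4.1]{BE}, \cite[\S5]{Et}. The following are
equivalent: $c\in\Sigma(W)$; $H_ceH_c\ne H_c$; the global dimension of
$eH_ce$ is infinite.

{\rm(ii)} \cite[Theorem 4.1]{BE}. We have $c\in\Sigma(W)$ if and only if
$c$ is aspherical for a proper parabolic subgroup, or $eL_c(\tau)=0$ for
some finite-dimensional $L_c(\tau)$.

{\rm(iii)} \cite{GS,BE}. In type $A$, $\Sigma(W)\subset(-1,0)$.
\end{proposition}

\begin{proposition}\label{pr;sym}
The set $\Sigma(W)$ is stable under replacing $c_\alpha$ by
$-1-c_\alpha$ on any one $W$-orbit of roots.
\end{proposition}
\begin{proof}
Let $1_\varepsilon$ be the indicator function of the orbit. Let
$\varepsilon$ be the linear character which is $-1$ exactly on the
corresponding reflections, and let $e_\varepsilon$ be its idempotent. By
\cite[\S5]{BC} (see also \cite[\S4]{BEG}), we have
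$eH_ce\cong e_\varepsilon H_{c+1_\varepsilon}e_\varepsilon$ for all $c$.
Now twist by $\varepsilon$ and use Proposition~\ref{pr;BE}(i).
\end{proof}

If the Hecke algebra of $W$ with parameters $e^{2\pi ic_\alpha}$ is
semisimple, then all $\Delta_c(\tau)$ are simple
\cite[Theorem 6.6]{BC}, and so $c\notin\Sigma(W)$. The next statement is
known.

\begin{proposition}\label{pr;interval}
Let $c$ be constant. If $c\in\Sigma(W)$, then $c\notin\Z$ and
$d_ic\in\Z$ for some $i$. All the numbers $-j/d_i$ with $0<j<d_i$ belong
to $\Sigma(W)$.
\end{proposition}
\begin{proof}
The first assertion follows from the semisimplicity criterion of
\cite{GU}. For the second, recall that $\prod_{\alpha\in R^+}\alpha$ lies
in the radical of $\Delta_{j/d_i}(\triv)$ for $0<j<d_i$ \cite{DJO}. It
generates the anti-invariants over $S^W$. Hence $L_{j/d_i}(\triv)$ does
not contain $\sgn$. Twist by $\sgn$.
\end{proof}

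\begin{lemma}\label{lem;sl2}
Suppose that $L_c(\tau)$ is finite-dimensional. Then $a:=-h_c(\tau)$ is
a nonnegative integer. If $b(\tau)>a$, then $eL_c(\tau)=0$.
\end{lemma}
\begin{proof}
The lowest weight of a nonzero finite-dimensional
$\mathfrak{sl}_2$-module is a nonpositive integer. Apply this to
$L_c(\tau)$ and to $eL_c(\tau)$. All weights of the latter are at least
$b(\tau)-a$.
\end{proof}

We call $a$ the \emph{depth} of $L_c(\tau)$. Finally we recall the
equivalences which change the numerator of a constant parameter.

\begin{proposition}\label{pr;scale}
In each of the following cases there are a permutation $\pi$ of $\Irr W$,
preserving $\dim$ and $z$, and an equivalence of abelian categories
$\OO_{1/m}\to\OO_{r/m}$ taking $\Delta_{1/m}(\tau)$ to
$\Delta_{r/m}(\pi\tau)$.

{\rm(i)} \cite[\S5]{Ro}, \cite[\S2]{GG}. Here $m\ge3$, and $r>0$ is
prime to $m$. We may choose any field automorphism $g$ of $\C$ with
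$g(e^{2\pi i/m})=e^{2\pi ir/m}$. Then $\pi\tau$ is the Galois conjugate
$g\tau$, except possibly when $\tau$ has dimension $4,16,512,4096$ in
type $H_3,H_4,E_7,E_8$ respectively.

{\rm(ii)} \cite[\S4]{Lo}. Here $m=2$, $r=5$, and $\pi$ is the identity.
\end{proposition}

In (ii), the parameters $1/2$ and $5/2$ differ by an even integer, so
the twist of labels by the KZ functor is trivial. They also define the
same order on $\Irr W$. This is the situation of \cite[\S4]{Lo}.

\begin{corollary}\label{cor;scale}
In the situation of Proposition~\ref{pr;scale} the following hold.

{\rm(i)} $L_{1/m}(\tau)$ is finite-dimensional if and only if
$L_{r/m}(\pi\tau)$ is.

{\rm(ii)} $[\Delta_{r/m}(\pi\tau):L_{r/m}(\pi\sigma)]\le
[S^{k}\otimes\tau:\sigma]$ with $k=(z(\tau)-z(\sigma))/m$. The left side
is zero unless $k\in\Z_{\ge0}$.
\end{corollary}
\begin{proof}
Expand $L_{1/m}(\tau)$ in standard modules in the Grothendieck group.
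Its Hilbert series is then $p(t)/(1-t)^n$ for a polynomial $p$, and that
of $L_{r/m}(\pi\tau)$ is $p(t^r)/(1-t)^n$. This proves (i). For (ii),
note that the lowest weight space of a composition factor
$L_{1/m}(\sigma)$ of $\Delta_{1/m}(\tau)$ lies in degree $k$.
\end{proof}

\section{Lowest invariants of standard modules}\label{sec;lowest}

The invariants of $\Delta_c(\tau)$ begin in degree $b(\tau)$.

\begin{definition}
We call $\tau$ \emph{$c$-degenerate} if the radical of $\Delta_c(\tau)$
contains a nonzero invariant of degree $b(\tau)$. Let $Z(W)$ be the set
of $c$ for which some character is $c$-degenerate.
\end{definition}

Clearly $\Sigma(W)\subset Z(W)$. The radical is the kernel of the
contravariant form. This form depends polynomially on $c$, and it is
nondegenerate for $c=0$. Taking its determinant on the invariants of
degree $b(\tau)$, we see that $Z(W)$ is the zero set of a nonzero
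polynomial.

\begin{lemma}\label{lem;key}
Let $\tau$ be $c$-degenerate. Then $\Delta_c(\tau)$ has a composition
factor $L_c(\sigma)$ for which $j=z_c(\tau)-z_c(\sigma)$ is an integer
satisfying
\[
0<j\le b(\tau)-b(\sigma).
\]
If $-1\in W$, then $j\equiv b(\tau)-b(\sigma)\pmod 2$. If $\sigma$ is not
$c$-degenerate, then $j=b(\tau)-b(\sigma)$.
\end{lemma}
\begin{proof}
Some composition factor $L_c(\sigma)$ of the radical has a nonzero
invariant on which $\eu$ acts by $h_c(\tau)+b(\tau)$. Its lowest weight
space occurs in $S^j\otimes\tau$, where $j=h_c(\sigma)-h_c(\tau)>0$. The
invariant has degree $b(\tau)-j$ in $L_c(\sigma)$, so
$b(\tau)-j\ge b(\sigma)$.

The element $-1$ acts on $\sigma$ by $(-1)^{b(\sigma)}$ and on
$S^j\otimes\tau$ by $(-1)^{j+b(\tau)}$. This gives the congruence.

If $\sigma$ is not $c$-degenerate, then $L_c(\sigma)$ has an invariant
of degree $b(\sigma)$. Hence $\Delta_c(\tau)$ has one of degree
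$j+b(\sigma)$, and $j+b(\sigma)\ge b(\tau)$.
\end{proof}

\begin{corollary}\label{cor;key}
If $c\in Z(W)$, then there are $\tau,\sigma$ with
$[\Delta_c(\tau):L_c(\sigma)]\ne0$ and
\begin{equation}\label{eq;collision}
z_c(\tau)-z_c(\sigma)=b(\tau)-b(\sigma)>0 .
\end{equation}
In particular, a positive constant $c\in Z(W)$ is the slope of the
inversion $(\tau,\sigma)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem;key} to a $c$-degenerate $\tau$ for which the real
part of $z_c(\tau)$ is least.
\end{proof}

\begin{lemma}\label{lem;count}
If $eL_c(\tau)=0$, then for every $k$
\[
I_k(\tau)\le\sum_{\sigma\ne\tau}[\Delta_c(\tau):L_c(\sigma)]\,
I_{k-j(\sigma)}(\sigma),\qquad j(\sigma)=z_c(\tau)-z_c(\sigma).
\]
\end{lemma}
\begin{proof}
Count the invariants of $\eu$-weight $h_c(\tau)+k$ in a composition
series of $\Delta_c(\tau)$, and bound $eL_c(\sigma)$ by
$e\Delta_c(\sigma)$.
\end{proof}

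\section{Representations coming from orthogonal groups}\label{sec;orth}

Put $\delta=6$ in types $E_6,E_7,F_4,H_3$, put $\delta=8$ in type $E_8$,
and put $\delta=12$ in type $H_4$. By the list of degrees, every even
$W$-invariant polynomial of degree less than $\delta$ is a polynomial in
$(x,x)$. Averaging over $W$, we obtain the design property
\begin{equation}\label{eq;design}
\sum_{\alpha\in R^+}c_\alpha f(\alpha)=N_c\int f(\alpha)\,d\alpha,
\qquad N_c=\sum_{\alpha\in R^+}c_\alpha,
\end{equation}
for every even polynomial $f$ of degree less than $\delta$. Here
$d\alpha$ is the invariant probability measure on the real sphere
$(\alpha,\alpha)=2$. Replacing the sum over roots by this integral leads
to the continuous Cherednik algebra of $O(n)$, introduced by Etingof,
Gan and Ginzburg \cite{EGG}. We shall use only \eqref{eq;design}.

For a partition $\lambda$ with $\ell\le n/2$ rows, let $V_\lambda$ be the
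corresponding irreducible $O(n)$-module. We also regard it as a
$W$-module.

\begin{lemma}\label{lem;scalar}
If $2\lambda_1<\delta$, then $\sum_{\alpha\in R^+}c_\alpha s_\alpha$ acts
on $V_\lambda$ by the scalar
\[
z_c(V_\lambda)=N_c\prod_{i=1}^{\ell}\frac{n-2i}{n-2i+2\lambda_i}.
\]
\end{lemma}
\begin{proof}
On $\Lambda^k$ we have $s_\alpha=1-\alpha\wedge\iota_\alpha$, which is
quadratic in $\alpha$. The module $V_\lambda$ embeds in a tensor product
of $\lambda_1$ exterior powers. Hence $s_\alpha$ acts on it by an even
polynomial in $\alpha$ of degree at most $2\lambda_1$. By
\eqref{eq;design}, the sum commutes with $O(n)$. So it equals $N_c$ times
the normalized character of a reflection. The latter is the stated
product, by Weyl's character formula for $O(n)$.
\end{proof}

\begin{proposition}\label{pr;finite}
Let $\lambda$ have fewer than $n/2$ rows, and let $a$ be an integer with
$a\ge\lambda_1$ and $2a+2<\delta$. Suppose that $z_c(V_\lambda)=n/2+a$.
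Then $L_c(\tau)$ is finite-dimensional, of depth $a$, for every
irreducible $W$-constituent $\tau$ of $V_\lambda$.
\end{proposition}
\begin{proof}
Put $V=V_\lambda$ and $j=a+1-\lambda_1$. Let $U\subset S^j\otimes V$ be
the Cartan component. Its partition is obtained by replacing $\lambda_1$
with $a+1$.

We first show that all $y$ kill $U$. For $f\in S^j$, the quotient
$(f-s_\alpha f)/\alpha$ is a polynomial in $\alpha$ of degree at most
$2j-1$. So on $S^j\otimes V$ the summand in \eqref{eq;dunkl} is an even
polynomial in $\alpha$ of degree at most $2j+2\lambda_1=2a+2$. By
\eqref{eq;design}, the map
\[
D:S^j\otimes V\to\h\otimes S^{j-1}\otimes V,\qquad
u\mapsto\sum_ix_i\otimes y_iu,
\]
commutes with $O(n)$. The module $U$ occurs exactly once in the target,
and the multiplication map $\mu$ to $S^j\otimes V$ is injective on that
copy. It therefore suffices to show that $\mu D=\sum x_iy_i$ vanishes on
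$U$. By the formula for $\eu$, this operator acts on $U$ by
$j-z_c(V)+z_c(U)$. Lemma~\ref{lem;scalar} gives
\[
z_c(U)=z_c(V)\,\frac{n/2-1+\lambda_1}{n/2+a}=\frac n2-1+\lambda_1
=z_c(V)-j,
\]
as required.

Thus $M=\Delta_c(V)/SU$ is an $H_c$-module. It is finitely generated over
$S$, and its fibre at a point $x$ is the cokernel of the evaluation map
$U\to V$ at $x$. Up to a scalar, the transpose of this map sends $v$ to
the Cartan product $x^j\cdot v$. Cartan products of nonzero vectors in
irreducible $SO(n)$-modules are nonzero, since they are products of
sections of line bundles on the flag variety. Hence the fibre vanishes
for $x\ne0$, and $M$ is finite-dimensional.

Finally, $L_c(\tau)$ has no nonzero vector of positive degree killed by
all $y$. So it is a quotient of $M$.
\end{proof}

\section{Classification of aspherical parameters}

We now state the two theorems. They are proved in \S\ref{sec;one} and
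\S\ref{sec;F4}.

\begin{theorem}\label{th;one}
Let $W$ be of type $H_3$, $H_4$, $E_6$, $E_7$ or $E_8$. Then
\[
\Sigma(W)=\{-j/d_i\mid 1\le i\le n,\ 0<j<d_i\}\ \cup\ P(W)\ \cup\
\bigl(-1-P(W)\bigr),
\]
where
\begin{align*}
P(H_3)&=\{\tfrac12\},\\
P(H_4)&=\{\tfrac1{15},\tfrac1{10},\tfrac16,\tfrac15,\tfrac14,\tfrac4{15},
\tfrac12\},\\
P(E_6)&=\{\tfrac13\},\\
P(E_7)&=\{\tfrac16,\tfrac13,\tfrac12,\tfrac32\},\\
P(E_8)&=\{\tfrac1{12},\tfrac1{10},\tfrac18,\tfrac16,\tfrac15,\tfrac14,
\tfrac13,\tfrac25,\tfrac12,\tfrac35,\tfrac23,\tfrac32\}.
\end{align*}
\end{theorem}

When there are two orbits of roots, let $c_1,c_2$ be the values of $c$
on them, and put $\kappa_i=c_i+\frac12$.

\begin{theorem}\label{th;F4}
The set $\Sigma(F_4)$ is the union of the following $46$ lines:
\begin{align*}
\kappa_1\ \text{or}\ \kappa_2\ &\in\ \{0,\pm\tfrac16,\pm\tfrac13,
\pm\tfrac23\},\\
\kappa_1\pm\kappa_2\ &\in\ \{\pm\tfrac16,\pm\tfrac14,\pm\tfrac12,
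\pm\tfrac34,\pm\tfrac56\},\\
2\kappa_1\pm\kappa_2\ \text{or}\ \kappa_1\pm2\kappa_2\ &\in\ \{0,\pm1\}.
\end{align*}
\end{theorem}

On the diagonal $c_1=c_2$ this takes the form of Theorem~\ref{th;one},
with $P(F_4)=\{\frac16,\frac12\}$.

\begin{corollary}\label{cor;main}
{\rm(i)} For every finite Coxeter group, $\Sigma(W)$ is a finite union
of affine hyperplanes.

{\rm(ii)} For the six exceptional groups, $eH_ce$ has finite global
dimension exactly when $c$ lies outside the sets listed above. The same
condition is necessary and sufficient for the shift functor
\[
M\mapsto H_{c+1}e_{\sgn}\otimes_{eH_ce}eM
\]
to be an equivalence from $H_c$-modules to $H_{c+1}$-modules.
\end{corollary}
\begin{proof}
(i) We may assume that $W$ is irreducible. If there is one orbit of
roots, then $\Sigma(W)\subset Z(W)$ is finite. Type $B_n$ is treated in
\cite{DG}, type $F_4$ in Theorem~\ref{th;F4}, and the even dihedral
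groups in Remark~\ref{rem;dihedral}.

(ii) The first assertion follows from Proposition~\ref{pr;BE}(i). If
$c\in\Sigma(W)$, the functor kills a nonzero module. Otherwise
$-1-c\notin\Sigma(W)$ by Proposition~\ref{pr;sym}, which says that
$e_{\sgn}$ generates $H_{c+1}$ as an ideal. The functor is then a
composite of two Morita equivalences.
\end{proof}

\begin{remark}
The finite-dimensional modules used below for $E_6$, for $E_7$ at
$c=1/6$, and for $H_4$ and $F_4$ at constant parameters $1/m$ agree with
the tables of \cite{No1}. The one used for $E_8$ at $c=1/3$ agrees with
\cite{No3}.
\end{remark}

\section{Proof of Theorem~\ref{th;one}}\label{sec;one}

By Propositions~\ref{pr;sym} and~\ref{pr;interval}, it suffices to prove
that $P(W)$ is the set of positive elements of $\Sigma(W)$. We may assume
that $c=r/m>0$ is in lowest terms, with $m\ge2$.

\begin{lemma}\label{lem;exist}
$P(W)\subset\Sigma(W)$.
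\end{lemma}
\begin{proof}
\emph{Type $H_3$.} The module $L_{1/2}(\ph33)$ is finite-dimensional
\cite{BP}. Its depth is $1<3$, so Lemma~\ref{lem;sl2} applies.

\smallskip
\emph{Types $E_6,E_7,E_8$.} Proposition~\ref{pr;finite} gives the
following finite-dimensional modules $L_c(\tau)$ with
$\tau\subset V_\lambda$. The last column is read from the lists in
\S\ref{sec;char}, using $V_{(1^k)}=\Lambda^k$.
\[
\begin{array}{c|c|c|c|c|c}
W&\lambda&z(V_\lambda)&a&c&b(\tau)\\ \hline
E_6&(1,1)&12&1&1/3&5\\
E_7&(1,1)&27&1&1/6&6\\
E_7&(1,1,1)&9&1&1/2&13\\
E_8&(1,1)&60&1,\ 2&1/12,\ 1/10&8\\
E_8&(2,1)&48&2&1/8&\ge4\\
E_8&(1,1,1)&30&2&1/5&19\\
E_8&(2,1,1)&24&2&1/4&\ge8\\
E_8&(2,2,1)&18&2&1/3&\ge10
\end{array}
\]
In each row $b(\tau)>a$, so $c\in\Sigma(W)$.

We transport three of these modules by Corollary~\ref{cor;scale}(i). In
type $E_8$, the modules $L_{2/5}(\Lambda^3)$ and $L_{3/5}(\Lambda^3)$ are
finite-dimensional. Their depths are $8$ and $14$, both less than $19$.
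The last row gives a module at $c=2/3$ of depth $8<10$. In type $E_7$,
the module $L_{5/2}(\Lambda^3)$ is finite-dimensional of depth $19$. Its
twist by $\sgn$ is $L_{-5/2}(\Lambda^4)$, and $b(\Lambda^4)=22$. Hence
$-5/2\in\Sigma(E_7)$, and $3/2\in\Sigma(E_7)$ by
Proposition~\ref{pr;sym}. The remaining values come from the parabolic
subgroups $E_6\subset E_7\subset E_8$.

\smallskip
\emph{Type $H_4$.} The value $1/2$ comes from $H_3$. For
$\lambda=(1),(2),(3)$ we have $V_\lambda=\ph41,\ph92,\ph{16}3$, and
Proposition~\ref{pr;finite} allows $a\le4$. Hence
\[
L_{2/15}(\ph41),\quad L_{1/6}(\ph41),\quad L_{1/4}(\ph92),\quad
L_{3/10}(\ph92),\quad L_{2/5}(\ph{16}3)
\]
are finite-dimensional. We apply Corollary~\ref{cor;scale}(i). An
automorphism $g$ with $g(\sqrt5)=-\sqrt5$ exchanges $\ph41$ with $\ph47$,
and $\ph92$ with $\ph96$. If $5\mid m$, then $g$ has this property exactly
when $r\equiv\pm2\pmod5$. If $5\nmid m$, such a $g$ exists for $r=1$. We
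obtain finite-dimensional modules
\[
L_{1/15}(\ph47),\quad L_{4/15}(\ph47),\quad L_{1/6}(\ph47),\quad
L_{1/4}(\ph96),\quad L_{1/10}(\ph96),\quad L_{1/5}(\tau),
\]
where $z(\tau)=15$, so that $b(\tau)\ge3$. Their depths are
$0,6,3,3,0,1$. Lemma~\ref{lem;sl2} applies to each of them.
\end{proof}

\begin{lemma}\label{lem;small}
In types $H_3$, $E_6$ and $E_7$, every positive $c\in\Sigma(W)$ lies in
$P(W)$.
\end{lemma}
\begin{proof}
We use Corollary~\ref{cor;key}. In type $H_3$ the only inversion is
$(\ph33,\ph52)$, of slope $1/2$. In type $E_6$ the only inversion is
$(\ph{15}5,\ph{64}4)$, of slope $1/3$. In type $E_7$ the inversions
$(\tau,\sigma)$ have the following slopes.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
(z(\tau),b(\tau))&\text{slopes}\\ \hline
(27,6)&\frac13,\ \frac16,\ \frac1{10}\\
(21,7),\ (-9,22)&\frac12,\ \frac16\\
(9,9),\ (7,10),\ (-3,15),\ (-7,17)&\frac12\\
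(3,12)&\frac13\\
(9,13)&\frac52,\ 2,\ \frac32,\ 1,\ \frac12,\ \frac13,\ \frac29,\
\frac16,\ \frac19
\end{array}
\]
The nonintegral slopes outside $P(E_7)$ are $1/10$, $5/2$, $2/9$ and
$1/9$. For these, $(\dim\tau,\dim\sigma)$ is $(21,189)$, $(35,405)$,
$(35,512)$ and $(35,512)$ respectively. In each case $\partial z=m$ and
$\dim\sigma>7\dim\tau$. By Corollary~\ref{cor;scale}(ii), $L_c(\sigma)$ is
not a composition factor of $\Delta_c(\tau)$. So these four values are
excluded.
\end{proof}

\begin{lemma}\label{lem;H4}
Every positive $c\in\Sigma(H_4)$ lies in $P(H_4)$.
\end{lemma}
\begin{proof}
Suppose that $c\notin P(H_4)$. The irreducible factors of a proper
parabolic subgroup are of type $A$ or are parabolic in $H_3$. By
Proposition~\ref{pr;BE} and Lemma~\ref{lem;small}, there is a
finite-dimensional $L_c(\tau)$ with $eL_c(\tau)=0$. Then $cz(\tau)\ge2$.

Take $\sigma$ as in Lemma~\ref{lem;key}. Since $(\tau,\sigma)$ is an
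inversion, $\tau$ is $\ph47$, $\ph96$ or $\ph{16}6$. Either
$\partial b=1$, or $\sigma$ is not the first member of any inversion and
hence is not $c$-degenerate. In both cases $c$ is the slope of
$(\tau,\sigma)$. The slopes are
\[
\ph47:\ \tfrac12,\tfrac4{15},\tfrac16,\tfrac1{10},\tfrac1{15},\tfrac1{30};
\qquad
\ph96:\ \tfrac35,\tfrac14,\tfrac1{10};\qquad
\ph{16}6:\ \tfrac23,\tfrac15 .
\]
The value $1/30$ violates $cz(\tau)\ge2$. Two cases remain.

Let $c=3/5$ and $\tau=\ph96$. Apply Lemma~\ref{lem;count} with $k=10$. A
character contributes only if $j(\sigma)$ is a positive integer and
$j(\sigma)+b(\sigma)\le10$. This leaves $\ph{16}3$ and $\ph{16}6$, both
with $j(\sigma)=3$. We have $I_7(\ph{16}6)=0$ by parity. So
\eqref{eq;H4} gives $2\le1$, which is absurd.

Let $c=2/3$ and $\tau=\ph{16}6$. Apply Lemma~\ref{lem;count} with $k=8$.
Only $\ph{25}4$ contributes, with $j(\sigma)=2$, and \eqref{eq;H4} again
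gives $2\le1$.
\end{proof}

\begin{lemma}\label{lem;E8}
Every positive $c\in\Sigma(E_8)$ lies in $P(E_8)$.
\end{lemma}
\begin{proof}
Suppose that $c\notin P(E_8)$.

\smallskip
\emph{Step 1: parabolic subgroups.} The irreducible factors of a proper
parabolic subgroup are of type $A$, of type $D_7$, or parabolic in $E_7$.
Only $D_7$ needs attention. The algebra $H_c(D_7)\rtimes\Z/2$ is the
Cherednik algebra of $B_7$ whose second parameter is $0$. Inducing a
module without invariants, we see that this parameter is aspherical for
$B_7$ whenever $c\in\Sigma(D_7)$. By \cite[Theorem 1.1]{DG}, a positive
$c$ with this property has the form
\[
c=\frac{k}{2(q-p)},\qquad 1\le p<q,\quad pq\le7,\quad
k\ \text{odd},\quad 1\le k\le2p-1 .
\]
These numbers are $\frac12,\frac14,\frac16,\frac18,\frac1{10},\frac1{12}$
and $\frac32$. All lie in $P(E_8)$.

Hence there is a finite-dimensional $L_c(\tau)$ with $eL_c(\tau)=0$. Take
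$\sigma$ and $j=c\,\partial z$ as in Lemma~\ref{lem;key}. Together with
Lemma~\ref{lem;sl2}, this gives
\begin{equation}\label{eq;cond}
m\mid z(\tau),\qquad m\mid\partial z,\qquad
\frac4{z(\tau)}\le c\le\frac{\partial b}{\partial z}.
\end{equation}

\smallskip
\emph{Step 2: the case $\tau\ne\Lambda^3$.} The next table lists all
inversions with $z(\tau)>0$ and $\tau\ne\Lambda^3$. For each $\partial z$
it shows the largest $\partial b$. The last column contains the
solutions of \eqref{eq;cond}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
z(\tau)&(\partial z,\partial b)&c\\ \hline
60&(12,4),(18,3),(20,2),(24,2),(30,1)&
\frac1{12},\frac1{10},\frac16,\frac14,\frac13\\
48&(6,3),(8,2),(12,2),(18,1)&
\frac1{12},\frac18,\frac16,\frac14,\frac13,\frac12\\
36,\ 30&(6,1)&\frac16\\
24&(2,5),(4,4),(6,4),(9,3),(12,2),(14,1)&
\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac32,\frac52\\
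20&(2,3),(5,2),(8,1)&\frac15,\frac25,\frac12,\frac32\\
18&(3,2),(6,1)&\frac13,\frac23\\
12&(2,3),(4,2),(6,1)&\frac12,\frac32\\
6&(6,1)&\text{none}
\end{array}
\]
Only $3/4$ and $5/2$ lie outside $P(E_8)$, and both have $z(\tau)=24$.

If $c=3/4$, then $z(\sigma)=20$ and $j=3$. Since $b(\tau)$ is even,
$b(\sigma)$ is odd. So $b(\sigma)=13$, and $\partial b\le1<j$. This is a
contradiction.

If $c=5/2$, then $(\tau,\sigma)=(\ph{350}{14},\ph{3240}9)$. By
Corollary~\ref{cor;scale}(ii), $\sigma$ occurs in $\h\otimes\tau$. This is
impossible, as $3240>8\cdot350$.

\smallskip
\emph{Step 3: the case $\tau=\Lambda^3$.} Here $z(\tau)=30$, so
$m\mid30$. If $m\ge3$, then $L_{1/m}(\tau)$ is finite-dimensional, so
$30/m\ge4$. Thus $m\in\{2,3,5,6\}$. Every positive fraction with such a
denominator which is at most $3/4$ lies in $P(E_8)$. Hence $c>3/4$.

The inversions $(\tau,\sigma)$ of slope greater than $3/4$ have
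$z(\sigma)=24$, $22$ or $20$. Their slopes are at most $11/6$, $5/4$ and
$9/10$ respectively. By \eqref{eq;cond}, and since $c\ne3/2$, one of the
following holds:
\[
z(\sigma)=24\ \text{ and }\ m\in\{3,6\};\qquad\qquad
z(\sigma)=20\ \text{ and }\ c=4/5 .
\]
We shall apply Corollary~\ref{cor;scale}(ii). The permutation $\pi$ fixes
all characters which occur below. As $O(8)$-modules,
\[
S^2\otimes\Lambda^3=(\Lambda^3)^{\oplus2}\oplus V_{(2,1)}\oplus
V_{(3,1,1)}\oplus V_{(2,1,1,1)} .
\]
By Lemma~\ref{lem;scalar},
\begin{equation}\label{eq;S2}
\text{every constituent of }S^2\otimes\Lambda^3\text{ has }
z\in\{30,48,20,0\}.
\end{equation}

If $z(\sigma)=24$ and $m=3$, then $\sigma\subset S^2\otimes\Lambda^3$,
contrary to \eqref{eq;S2}.

If $c=4/5$, then $j=8$, so $b(\sigma)$ is odd. Hence $b(\sigma)=13$, and
$\partial b=6<j$. This is a contradiction.

If $z(\sigma)=24$ and $m=6$, then $\sigma\subset\h\otimes\Lambda^3$. So
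$\sigma=\ph{350}{14}$ by \eqref{eq;E8}. Now $r=j\le\partial b=5$, and
therefore $c=5/6$. Apply Lemma~\ref{lem;count} with $k=21$. A composition
factor $L_c(\sigma')$ of the radical has $z(\sigma')=30-6i$ and
$j(\sigma')=5i$ for some $i\ge1$. For $i=1$ it is $L_c(\ph{350}{14})$,
with multiplicity at most one. The case $i=2$ is excluded by
\eqref{eq;S2}. For $i\ge3$ we have $j(\sigma')+b(\sigma')\ge27$. Thus
\[
I_{21}(\Lambda^3)\le I_{16}(\ph{350}{14}),
\]
contrary to \eqref{eq;E8}.
\end{proof}

Lemmas~\ref{lem;exist}--\ref{lem;E8} prove Theorem~\ref{th;one}.\qed

\section{Proof of Theorem~\ref{th;F4}}\label{sec;F4}

Let $W$ be of type $F_4$. By Proposition~\ref{pr;sym} and the diagram
automorphism, $\Sigma(W)$ is stable under the signed permutations of
$(\kappa_1,\kappa_2)$. So is the list of lines in the theorem.

\begin{lemma}\label{lem;F4exist}
Each of the $46$ lines is contained in $\Sigma(W)$.
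\end{lemma}
\begin{proof}
Let $W'$ be an irreducible parabolic subgroup of rank $n'$, and let
$\varepsilon$ be a linear character of $W'$. The tensor
$\sum c_\alpha\varepsilon(s_\alpha)\,\alpha\otimes\alpha$, summed over the
positive roots of $W'$, is $W'$-invariant. Taking its trace, we see that
$\varepsilon$ is a module for the Cherednik algebra of $W'$, with
$x=y=0$, exactly when $z_c(\varepsilon)=n'/2$. For $\varepsilon\ne\triv$
this module has no invariants. Proposition~\ref{pr;BE}(ii) gives the
following lines.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
W'&\text{condition}&\text{line}\\ \hline
A_1&-c_1=\frac12&\kappa_1=0\\
A_2&-3c_1=1&\kappa_1=\frac16\\
B_2&2c_1-2c_2=1&\kappa_1-\kappa_2=\frac12\\
B_3&\pm(6c_1-3c_2)=\frac32&2\kappa_1-\kappa_2=1,\ 0
\end{array}
\]

Next take $\lambda=\emptyset$ and $a=0,1$ in Proposition~\ref{pr;finite}.
It shows that $L_c(\triv)$ is finite-dimensional, of depth at most $1$,
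when $c_1+c_2$ is $\frac16$ or $\frac14$. Twist by a nontrivial linear
character, whose $b$-invariant is at least $12$. Lemma~\ref{lem;sl2}
gives the lines $\kappa_1-\kappa_2=\frac16,\frac14$ and
$\kappa_1+\kappa_2=\frac56,\frac34$.

Finally, write $W=W(D_4)\rtimes\mathfrak S_3$, where $W(D_4)$ is generated
by the reflections of the first orbit. Let $\tau$ be the two-dimensional
irreducible representation of $\mathfrak S_3$. The positive roots of the
second orbit form three orthogonal bases of $\h$. The reflections in the
$i$-th basis all map to the same transposition $t_i$. Since
$t_1+t_2+t_3$ acts on $\tau$ by zero, the operator
$\sum c_\alpha(\alpha,y)(\alpha,x)s_\alpha$ acts on $\tau$ by
$6c_1(y,x)$. So for $c_1=\frac16$ and any $c_2$, the space $\tau$ is an
$H_c$-module with $x=y=0$. This module and its twist by $\sgn$ give the
lines $\kappa_1=\frac23$ and $\kappa_1=\frac13$.

The remaining lines follow by symmetry.
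\end{proof}

\begin{lemma}\label{lem;F4bound}
The set $Z(W)$ is contained in the union of the $46$ lines.
\end{lemma}
\begin{proof}
Write $z_c(\tau)=c_1z_1(\tau)+c_2z_2(\tau)$, and put
$\beta=b+(z_1+z_2)/2$. The $25$ characters have the following invariants
\cite{Ca,GP}.
\[
\begin{array}{c|c|c}
\dim&(z_1,z_2)&\beta\\ \hline
1&(\pm12,\pm12)&12\\
2&(\pm12,0),\ (0,\pm12)&10\\
4&(\pm6,\pm6)&7\\
8&(\pm6,0),\ (0,\pm6)&6\\
9&(\pm4,\pm4)&6\\
12,\ 16,\ 6,\ 6,\ 4&(0,0)&4,\ 5,\ 6,\ 6,\ 8
\end{array}
\]
Writing $\partial$ for the difference of the values at $\tau$ and
$\sigma$, equation \eqref{eq;collision} becomes
\begin{equation}\label{eq;line}
\partial z_1\cdot\kappa_1+\partial z_2\cdot\kappa_2=\partial\beta .
\end{equation}
The set $Z(W)$ is the zero set of a nonzero polynomial. By
Corollary~\ref{cor;key} it lies in finitely many lines \eqref{eq;line}.
Hence it is a union of some of them.

Along each of these lines the Hecke algebra is not semisimple. Let
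$u=e^{2\pi ic_1}$ and $v=e^{2\pi ic_2}$. Up to constants and monomials,
the Schur elements of type $F_4$ are products of the following
cyclotomic polynomials (see \cite[\S13.5]{Ca}, \cite[Chapter 11]{GP}):
\[
\Phi_2,\Phi_3,\Phi_6\ \text{in $u$ or $v$};\qquad
\Phi_2,\Phi_4,\Phi_6\ \text{in $uv^{\pm1}$};\qquad
\Phi_2\ \text{in $u^2v^{\pm1}$ or $uv^{\pm2}$}.
\]
A line is not covered by countably many other lines. So, up to signed
permutations, each line in $Z(W)$ has one of the following three forms.
The table above has the same symmetry, so it suffices to treat these.

\smallskip
(a) $\kappa_1=t$, with $t\in\frac16\Z$ and $t\notin\frac12+\Z$. Here
$\partial z_2=0$ and $t=\partial\beta/\partial z_1$. By the table,
$|t|\le\frac23$, the maximum being attained by $(12,0)$ and $(6,0)$.
Hence $t\in\{0,\pm\frac16,\pm\frac13,\pm\frac23\}$.

\smallskip
(b) $\kappa_1+\kappa_2=t$, with $t\in\{\frac12,\pm\frac14,\pm\frac16\}+\Z$.
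Here $\partial z_1=\partial z_2$ and $t=\partial\beta/\partial z_1$. By
the table, $|t|\le\frac56$, the maximum being attained by $(12,12)$ and
$(6,6)$. Hence
$t\in\{\pm\frac16,\pm\frac14,\pm\frac12,\pm\frac34,\pm\frac56\}$.

\smallskip
(c) $2\kappa_1+\kappa_2=t$, with $t\in\Z$. Here
$\partial z_1=2\,\partial z_2$ and $t=\partial\beta/\partial z_2$. If
$|\partial z_2|=2$, the two characters have dimensions $8$ and $9$, and
$t=0$. If $|\partial z_2|=4$, one of them has dimension $9$, so
$|\partial\beta|\le6$. Otherwise $|\partial z_2|\ge6$ and
$|\partial\beta|\le8$. In all cases $|t|<2$. Hence $t\in\{0,\pm1\}$.
\end{proof}

Since $\Sigma(W)\subset Z(W)$, the two lemmas prove
Theorem~\ref{th;F4}.\qed

\begin{remark}\label{rem;dihedral}
The same argument recovers the case of the dihedral group $I_2(2k)$,
which can also be read from \cite{Ch}. The linear characters have
$(z_1,z_2)=(\pm k,\pm k)$ and $\beta=k$. The others have $z_1=z_2=0$ and
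$\beta=1,\dots,k-1$. So the lines \eqref{eq;line} are among
$\kappa_i=0$ and $\kappa_1\pm\kappa_2=j/k$ with $|j|<k$. The two lines
with $j=0$ contain integral parameters, so they are not contained in
$Z(W)$.

All the other lines are aspherical. The lines $\kappa_i=0$ come from
$A_1$. For $c_1+c_2=j/k$ with $0<j<k$, the module $L_c(\triv)$ is
finite-dimensional of depth $j-1$ \cite{Ch}. Twisting it by a linear
character with $b=k$ gives the line $\kappa_1-\kappa_2=j/k$, and
Proposition~\ref{pr;sym} gives the rest.
\end{remark}

\end{document}
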